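\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\RM}{\mathrm{RM}_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vertex-transitive graphs in 2-transitive two-graphs]{Vertex-transitive graphs in doubly transitive two-graphs, without a maximality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Nagy and Smaldore determined the strongly regular graphs whose two-graph is $2$-transitive and whose automorphism group is a transitive maximal subgroup of the group of the two-graph. We remove the maximality condition. For all but three of the $2$-transitive two-graphs of non-affine type, we list every vertex-transitive graph in the switching class. Three further infinite families appear, one of which comes from the Suzuki groups. In the affine two-graph on $2^{2m}$ vertices we find $2^{\Theta(m^3)}$ nonisomorphic vertex-transitive graphs. The vertex-primitive graphs are classified in all cases.
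\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\emph{Seidel switching} with respect to a set $Y$ of vertices interchanges adjacency and nonadjacency between $Y$ and its complement. It does not change the set of triples that span an odd number of edges. This set is the \emph{two-graph} associated with the graph, and the graphs with a given two-graph form its \emph{switching class}. If the automorphism group of a nontrivial two-graph is $2$-transitive, then every regular graph in its switching class is strongly regular; see \cite[Section 2]{BNS}.

By Taylor \cite{Taylor}, these two-graphs and their groups $G$ are as follows, up to complementation:
\begin{enumerate}[1)]
\item \textbf{Affine type:} $G=\F_2^{2m}\rtimes Sp(2m,2)$, $m\ge2$;
\item \textbf{Symplectic type:} $G=Sp(2m,2)$, $m\ge3$, with two-graphs $\T^\pm_m$ on $2^{m-1}(2^m\pm1)$ vertices;
\item \textbf{Linear, unitary and Ree type:} $G=P\Sigma L(2,q)$ with $q\equiv1\pmod 4$, $G=P\Gamma U(3,q)$ with $q\ge5$ odd, or $G=\Aut(Ree(q))$ with $q\ge27$;
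\item \textbf{Sporadic type:} $G=HS$ or $G=Co_3$.
\end{enumerate}

Bailey, Nagy and Smaldore \cite[Theorem 1.1]{BNS} classified the graphs in these switching classes whose automorphism group is a transitive \emph{maximal} subgroup of $G$. For the linear type they found all vertex-transitive graphs. Our main result does the same for the other non-affine types, with three exceptions.

\begin{thm}\label{thm:main}
Let $\T$ be a nontrivial $2$-transitive two-graph that is not of affine type and is not $\T^-_4$, $\T^-_6$, $\T^-_{12}$ or the complement of one of these. Up to isomorphism and complementation, the vertex-transitive graphs in the switching class of $\T$ are exactly those listed for $\T$ in Table~\ref{tab:main}.
\end{thm}

\begin{table}[ht]
\centering
\caption{Vertex-transitive graphs in non-affine $2$-transitive two-graphs}
\label{tab:main}
\small
\begin{tabular}{lllll}
Two-graph & Graph & A transitive group & Conditions & Reference\\ \hline\hline
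$\T^\pm_m$ & $NO^\mp_{2m}(2)$ & $O^\mp(2m,2)$ & $m\ge3$ & \cite{BVM}\\
$\T^\pm_m$ & $NO^\pm_{m+1}(4)$ & $Sp(m,4)$ & $m\ge4$ even & \cite{BVM,NS}\\
$\T^+_m$ & $\mathcal S_q$ & $Sz(q)$ & $q=2^{m/2}\ge8$, $m/2$ odd & Section \ref{sec:suzuki}\\
$\T^-_m$ & $\mathcal A_m$ & $2^{\binom m2}.Sp(m,2)$ & $m\ge4$ even & Section \ref{sec:AB}\\
$\T^-_m$ & $\mathcal B_m$ & $2^{m(m+2)/4}.SL(3,2^{m/3})$ & $6\mid m$ & Section \ref{sec:AB}\\
linear & graph of \cite{BNS} & $C_{(q+1)/2}\rtimes C_{4e}$ & $q=p^{2e}>9$, $p\equiv3\ (4)$ & \cite{BNS}\\ \hline
$\T^+_3$ & $U_3(3)$-graph & $G_2(2)$ & $36$ vertices & \cite{BNS}\\
$\T^+_4$ & $PSL(2,17)$-graph & $PSL(2,17)$ & $136$ vertices & \cite{BNS}\\
linear & Petersen graph & $S_5$ & $q=9$ & \cite{BNS}\\
unitary & Goethals graph & $S_7$ & $q=5$ & \cite{BNS}\\
$HS$ & $M_{22}$-graph & $M_{22}$ & $176$ vertices & \cite{BNS}\\ \hline\hline
\end{tabular}
\end{table}

The Suzuki graphs $\mathcal S_q$ have the parameters of $NO^+_{m+1}(4)$; the smallest is an $srg(2080,1071,558,544)$. The graphs $\mathcal A_m$ and $\mathcal B_m$ have the parameters of $NO^+_{2m}(2)$ and $NO^-_{m+1}(4)$. None of them is isomorphic to its polar counterpart. We have not found these three vertex-transitive families in the literature.

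We do not determine all vertex-transitive graphs in the three excluded switching classes. Table~\ref{tab:main} is incomplete for $\T^-_4$, whose class also contains the generalized Johnson graph $J(10,3,1)$. For vertex-primitive graphs no exception is needed.

\begin{thm}\label{thm:prim}
Up to isomorphism and complementation, the vertex-primitive graphs whose two-graph is nontrivial and $2$-transitive are $VO^\pm_{2m}(2)$, $NO^\pm_{2m}(2)$, $NO^\pm_{m+1}(4)$, the Suzuki graphs $\mathcal S_q$, the Petersen graph, $J(10,3,1)$, and the $U_3(3)$-, $PSL(2,17)$- and $M_{22}$-graphs.
\end{thm}

In the affine type, maximality leaves only the two affine polar graphs \cite{BNS}. Without it there is no comparable list.

\begin{thm}\label{thm:affine}
Fix a sign, and let $N(m)$ be the number of isomorphism types of vertex-transitive graphs that are switching equivalent to $VO^\pm_{2m}(2)$ and have its parameters. Then
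\[ m^3/48-O(m^2)\le\log_2N(m)\le 2m^3+O(m^2).\]
\end{thm}

Like \cite{BNS}, we rely on the maximal factorizations of Liebeck, Praeger and Saxl \cite{LPS}, and hence on the classification of finite simple groups. The transitive subgroups of $Sp(2m,2)$ are described in \cite{LPS10,GGP,GLWX}; we derive from \cite{LPS} the coarse form that we need. The main work concerns the many transitive subgroups of one parabolic subgroup. We treat these together, by Fourier analysis on the blocks of imprimitivity.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:graphs} constructs the graphs. Section~\ref{sec:boolean} proves a lemma on Boolean functions, which Section~\ref{sec:parabolic} applies to the parabolic case. The other subgroups of $Sp(2m,2)$ are treated in Section~\ref{sec:subgroups}, and the affine type in Section~\ref{sec:affine}. Section~\ref{sec:proofs} completes the proofs.

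\section{Preliminaries}\label{sec:prelim}

We use the \textsc{Atlas} \cite{Atlas} for the maximal subgroups of small groups. We write $H^{(\infty)}$ for the largest perfect subgroup of $H$, and $\Tr$ for the trace to $\F_2$. From now on $q=2^b$, except in the names of the linear, unitary and Ree two-graphs.

\subsection{Sign vectors}
The following description of a switching class is standard; compare \cite{Cameron,FJMPW}. Fix a graph on a set $X$ of size $v$, with two-graph $\T$, and let $G=\Aut(\T)$. Put $M_{xy}=1$ if $x,y$ are equal or adjacent, and $M_{xy}=-1$ otherwise. For $\sigma\in\{\pm1\}^X$, let $\Gamma_\sigma$ be the graph in which distinct $x,y$ are adjacent when $\sigma(x)\sigma(y)M_{xy}=1$. These graphs form the switching class, and $\Gamma_\sigma$ determines $\sigma$ up to sign. The graph $\Gamma_\sigma$ is $k$-regular if and only if $M\sigma=(2k+2-v)\sigma$.

Each $g\in G$ underlies exactly two signed permutation matrices commuting with $M$, which are negatives of each other. It fixes $\Gamma_\sigma$ if and only if they map $\sigma$ to $\pm\sigma$. Any isomorphism between two graphs of the class lies in $G$.

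If $H\le G$ fixes a graph, then it fixes the graph switched with respect to $Y$ if and only if it preserves $\{Y,X\setminus Y\}$. This observation, also used in \cite{BNS}, gives the next lemma.

\begin{lem}\label{lem:count}
Suppose that $H\le G$ fixes a graph in the switching class.
\begin{enumerate}[(i)]
\item If $H$ is transitive, the graphs fixed by $H$ correspond to the homomorphisms $H\to\{\pm1\}$ that are trivial on a point stabilizer. There is only one if $H$ is primitive or perfect.
\item If $H$ is perfect or of odd order, and has $r$ orbits, then it fixes exactly $2^{r-1}$ graphs. They differ by switching with respect to unions of orbits.
\end{enumerate}
\end{lem}

\subsection{The symplectic two-graphs}
Let $W=\F_2^{2m}$, $m\ge3$, carry a nondegenerate alternating form $\langle\cdot,\cdot\rangle$, and let $G=Sp(W)$. A \emph{Lagrangian} is a totally isotropic subspace of dimension $m$. The vertex set $X=X^\eps$ of $\T^\eps_m$ consists of the quadratic forms of type $\eps$ that polarize to $\langle\cdot,\cdot\rangle$.

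A form $Q$ of type $-\eps$ identifies $X$ with $\{x: Q(x)=1\}$, by $x\mapsto Q+\langle x,\cdot\rangle$. The matrix $M_{xy}=(-1)^{\langle x,y\rangle}$ then defines a graph $\Delta_Q\cong NO^{-\eps}_{2m}(2)$ of the class, with automorphism group $O(Q)$. The eigenvalues of $M$ are $-\eps2^{m-1}$, of multiplicity $(2^{2m}-1)/3$, and $\eps2^m$. We call a regular graph of the class \emph{of the first} or \emph{second kind} according to the eigenvalue of its sign vector. The valencies are
\[k_1=2^{2m-2}-1,\qquad k_2=k_1+3\eps2^{m-2}.\]

\begin{lem}\label{lem:parity}
A perfect subgroup $L$ of $G$ fixes a graph in the switching class if and only if $\rank(g-1)$ is even for every $g\in L$ that fixes a vertex.
\end{lem}
\begin{proof}
The first eigenspace has odd dimension, so each $g\in G$ has a unique lift with determinant $1$ on it. These lifts form a monomial representation of $G$. The stabilizer $G_x=O^\eps(2m,2)$ acts on the basis vector $e_x$ by a linear character. This is nontrivial, since otherwise the $2$-transitive group $G$ would fix a graph. Hence it is the Dickson character $(-1)^{\rank(g-1)}$. A perfect group fixes $\Gamma_\sigma$ if and only if it fixes $\sigma$, and it fixes some sign vector if and only if each $L_x$ fixes $e_x$.
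\end{proof}

A \emph{symplectic field} is a subfield $F\cong\F_q$ of $\End(W)$ consisting of self-adjoint maps. Then $\langle x,y\rangle=\Tr B(x,y)$ for an alternating $F$-form $B$, and $N_G(F)=\Gamma Sp(2a,q)=Sp(2a,q)\rtimes C_b$, where $ab=m$. Every form in $X^\pm$ is the trace of a unique quadratic $F$-form polarizing to $B$, and the two have the same type.

For $q=4$, the group $Sp(m,4)$ fixes a unique graph $\Delta_F$ of the class. It is isomorphic to $NO^\eps_{m+1}(4)$, is of the second kind, and has automorphism group $N_G(F)$ \cite{NS,BNS}. Distinct fields therefore give distinct graphs. We call the graphs $\Delta_Q$ and $\Delta_F$ \emph{classical}.

We call a perfect subgroup of $G$ \emph{tame} if it fixes a form of type $-\eps$, centralizes a symplectic field of order $q\in\{2,4\}$, and has at most $q/2$ orbits on $X$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item A tame group fixes only classical graphs.
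\item If a transitive group fixes a form of type $-\eps$ and normalizes a symplectic field $F$, then $|F|\le4$.
\item Let $L=Sp(2a,q)$ with $ab=m$, or $L=G_2(q)$ with $3b=m$ and $q\ge4$. Then $L$ is transitive on $X^+$ and $X^-$, and each point stabilizer contains an element $g$ with $\rank_{\F_q}(g-1)$ odd. The group $L$ fixes no graph if $b$ is odd, and only a classical graph if $b$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The group fixes $\Delta_Q$, and also $\Delta_F$ if $q=4$. By Lemma~\ref{lem:count} it fixes no other graph.

(ii) Write the form as $\Tr Q_F$. The group acts on the values of $Q_F$ by field automorphisms, and is transitive on the $2^{b-1}$ values of trace $1$. So $2^{b-1}\le b$.

(iii) Transitivity is in \cite{LPS}. The stabilizers $O^\pm(2a,q)$ contain transvections. The stabilizers $SL(3,q).2$ and $SU(3,q).2$ in $G_2(q)$ contain outer involutions of rank $3$. Now apply Lemmas~\ref{lem:count} and~\ref{lem:parity}, noting that $L$ centralizes a symplectic field of order $4$ when $b$ is even.
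\end{proof}

\subsection{Transitive linear groups}

\begin{res}[Hering; see {\cite[Appendix 1]{Liebeck}}]\label{res:hering}
Let $V=\F_2^m$ with $m\ge5$ and $m\ne6,12$, and let $K\le GL(V)$ be transitive on $V\setminus\{0\}$. Then $K\le\Gamma L(1,2^m)$, or $V=\F_q^n$ and $K^{(\infty)}$ is one of the groups $S=SL(n,q)$ with $n\ge3$, $S=Sp(n,q)$ with $n\ge2$, or $S=G_2(q)$ with $n=6$ and $q\ge8$.
\end{res}

We use the following standard properties of these groups $S$; see \cite{CK} for $G_2(q)$. In the last two cases, $B$ denotes the invariant alternating form and $K/S$ embeds in $\Gamma L(1,q)$. Let $0\ne f\in V$.
\begin{enumerate}[(H1)]
\item $S$ is transitive on $V\setminus\{0\}$ and $\End_S(V)=\F_q$. The stabilizer of a $2$-dimensional $\F_q$-subspace induces at least $SL(2,q)$ on it.
\item For $SL(n,q)$, the group $S_f$ is transitive on $V\setminus\F_qf$. Otherwise its orbits on this set are the sets $\{g:B(f,g)=\lambda\}$ for $\lambda\ne0$, together with one orbit of size $q^{n-1}-q$ (for $Sp(n,q)$, $n\ge4$) or two of sizes $q^3-q$ and $q^5-q^3$ (for $G_2(q)$).
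\item $S_f$ is perfect for $G_2(q)$, and for $Sp(n,q)$ with $n\ge4$.
\end{enumerate}

\begin{res}[{\cite[Theorem 1]{Kantor}}]\label{res:kantor}
A $2$-$(2^m,4,1)$ design with $m\geq 3$ and a $2$-transitive automorphism group is the affine space $AG(m/2,4)$.
\end{res}

\subsection{Factorizations}
The next result is read from the tables of \cite{LPS}. If $H$ is transitive and does not contain the socle $L$, then a maximal subgroup of $LH$ containing $H$ is a core-free factor, the other factor being a point stabilizer. The corrections to these tables listed in \cite[Section 2.2]{GLWX} do not affect the cases below.

\begin{res}[\cite{LPS,HLS}]\label{res:LPS}\leavevmode
\begin{enumerate}[(a)]
\item Let $H\le\Gamma Sp(2a,q)$, $q^a\ge16$, be transitive on $X^\eps$ and not contain $Sp(2a,q)$. Then $H$ normalizes a symplectic field properly containing $\F_q$, or fixes a form of type $-\eps$, or one of the following holds:
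\begin{itemize}
\item $a=3$ and $H$ normalizes $G_2(q)$;
\item $\eps=+$, and $H$ normalizes $Sz(q)$ with $a=2$, or $H\le PSL(2,17)<Sp(8,2)$;
\item $\eps=-$, and $H$ fixes a Lagrangian, or $H\le Sp(m,2)\wr C_2$, or $H\le S_{10}<Sp(8,2)$.
\end{itemize}
\item Let $q\in\{2,4\}$ and $q^a\ge16$; in type $+$ assume $a\ge4$ and $q^a\ge32$. Let $H\le\Gamma O^\pm(2a,q)$ be transitive on nonsingular points and not contain $\Omega^\pm(2a,q)$. Then $H$ normalizes $SU(a,q)$ or a symplectic field of order $q^2$, or the type is $+$ and one of the following holds:
\begin{itemize}
\item $H$ fixes a maximal totally singular subspace, or a pair of complementary ones;
\item $H$ normalizes $Sp(2,q)\otimes Sp(a,q)$, or $Co_1$ with $(a,q)=(12,2)$;
\item $H$ normalizes a group in a spin representation: $Sp(8,q)$ with $a=8$, or $Sp(6,4)$ or $\Omega^-(8,2)$ with $a=q=4$.
\end{itemize}
\item Let $q\in\{2,4\}$ and $a\ge3$, with $a\notin\{3,4,6,12\}$ if $q=2$. Let $H\le\Gamma U(a,q)$ be transitive on nonisotropic points and not contain $SU(a,q)$. Then $a$ is even, and $H$ fixes a maximal totally isotropic subspace or a pair of complementary ones, or normalizes $Sp(a,q)$.
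\item A subgroup of $\Gamma Sp(6,4)$ that is transitive on the cosets of $G_2(4).2$ and does not contain $Sp(6,4)$ lies in $\Gamma O^\pm(6,4)$, or fixes a point or a nondegenerate $2$-space.
\item Almost simple groups with socle $Sz(q)$ or $G_2(q)$, $q\ge8$ even, have no factorization with core-free factors.
\item For the unitary, Ree and sporadic two-graphs, a transitive subgroup of $G$ that does not contain the socle lies in a subgroup $S_7$ of $P\Gamma U(3,5)$ or in a subgroup $M_{22}$ of $HS$. Each is unique up to conjugacy in $G$.
\end{enumerate}
\end{res}

\section{The graphs in Table \ref{tab:main}}\label{sec:graphs}

The previously known graphs, and the identification of their two-graphs, are taken from \cite[Sections 3 and 6]{BNS}. We construct the others.

\subsection{The Suzuki graphs}\label{sec:suzuki}

\begin{prop}\label{prop:suzuki}
Let $q=2^b\ge8$ with $b$ odd, and let $m=2b$. The group $Sz(q)<Sp(4,q)$ fixes a unique graph $\mathcal S_q$ in the switching class of $\T^+_m$. This graph is vertex-primitive and not classical. Its parameters are
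\[\left(\frac{q^2(q^2+1)}2,\ \frac{(q^2-1)(q^2+4)}4,\ \frac{q^4+6q^2}8-2,\ \frac{q^4+4q^2}8\right).\]
\end{prop}
\begin{proof}
By \cite{LPS}, $Sz(q)$ is transitive on $X^+$ with stabilizer the maximal subgroup $D_{2(q-1)}$. This is its action on pairs of points of the Suzuki ovoid. The involutions of $Sz(q)$ have rank $2$ over $\F_q$, and they generate the stabilizer. So the Dickson character is trivial on it, and Lemmas~\ref{lem:parity} and~\ref{lem:count} give a unique graph.

The cyclic subgroup of order $q-1$ of a stabilizer is semiregular on the other vertices, so $q-1$ divides the valency. As $4k_1=q^4-4\equiv-3\pmod{q-1}$, the graph is of the second kind, which gives the parameters. It is not a graph $\Delta_F$, because the centralizer $\F_q$ of $Sz(q)$ in $\End(W)$ does not contain $\F_4$.
\end{proof}

\subsection{Coordinates for $\T^-_m$}\label{sec:coords}
Let $V=\F_2^m$, $U=V^*$, $W=U\oplus V$ and $Q_0(u,f)=u\cdot f$. Then
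\[X=\{(u,f):u\cdot f=1\},\qquad M_{(u,f),(u',f')}=(-1)^{u\cdot f'+u'\cdot f}.\]
The stabilizer of the Lagrangian $U$ is $P=R\rtimes GL(V)$. Here $R$ is the group of symmetric bilinear forms $\Phi$ on $V$, regarded as maps $V\to U$ and acting on $W$ by $(u,f)\mapsto(u+\Phi f,f)$. Define $d_\Phi\in U$ by $d_\Phi\cdot f=\Phi(f,f)$, and put
\[\eta_\Phi(f,g)=\Phi(f,f)+\Phi(f,g)+\Phi(g,g).\]
The value $\eta_\Phi(f,g)$ depends only on the set $\{f,g,f+g\}$.

The form $\Phi$ sends $Q_0$ to $Q_0+d_\Phi$. Thus $P$ has a monomial representation commuting with $M$, in which $GL(V)$ acts by permutations and $\Phi$ acts by
\begin{equation}\label{eq:action}
e_{(u,f)}\mapsto(-1)^{d_\Phi\cdot f}\,e_{(u+\Phi f+d_\Phi,\,f)}.
\end{equation}
It permutes the \emph{blocks} $X_f=\{(u,f):u\cdot f=1\}$ by affine maps, with one sign on each block.

For a Boolean function $s$ on $V\setminus\{0\}$, put $\sigma_s(u,f)=(-1)^{s(f)}$. If $V$ is an $\F_4$-space, $\omega\in\F_4\setminus\F_2$, and $c$ is a Boolean function with $c(\omega f)=c(f)$, put $\tau_c(u,f)=(-1)^{u\cdot\omega f+c(f)}$. Summing over one block at a time gives $M\sigma_s=2^{m-1}\sigma_s$ and $M\tau_c=-2^m\tau_c$. By \eqref{eq:action},
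\begin{equation}\label{eq:shift}
\Phi\sigma_s=\sigma_{s+d_\Phi},\qquad \Phi\tau_c=\tau_{c+h_\Phi},\quad\text{where }h_\Phi(f)=\eta_\Phi(f,\omega f).
\end{equation}
Every linear function is some $d_\Phi$. Every $\omega$-invariant quadratic form $h$ is some $h_\Phi$: take $\Phi$ to be the polar form of $h$.

The vector $\sigma_0$ gives $\Delta_{Q_0}$. For $m\ge6$ the vector $\tau_0$ gives $\Delta_F$, where $F=\F_4$ acts on $V$ and by transposition on $U$. Indeed, $\Omega^+(m,4)$ fixes $\Delta_{Q_0}$ and $\Delta_F$, and its two orbits on $X$ are distinguished by $u\cdot\omega f$. Hence $\sigma_s$ gives a classical graph if $s$ is linear, and so does $\tau_c$ if $c$ is quadratic.

The strong regularity of all these graphs is an instance of known constructions from Steiner systems, here $PG(m-1,2)$, and from their parallel classes \cite{GS,FJMPW}. Our concern is vertex-transitivity.

\subsection{The graphs $\mathcal A_m$ and $\mathcal B_m$}\label{sec:AB}

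\begin{defn}
For even $m\ge4$, let $\mathcal A_m=\Gamma_{\sigma_s}$, where $s$ is a quadratic form on $V$ with nondegenerate polar form. For $6\mid m$, let $\mathcal B_m=\Gamma_{\tau_c}$, where $V=\F_q^3$, $q=2^{m/3}$, $\omega\in\F_q$ and $c(f)=\Tr(f_1f_2f_3)$.
\end{defn}

By \eqref{eq:shift}, the isomorphism type of $\mathcal A_m$ does not depend on $s$.

\begin{prop}\label{prop:AB}
The graphs $\mathcal A_m$ and $\mathcal B_m$ are vertex-transitive and not classical. They are of the first and second kind, respectively.
\end{prop}
\begin{proof}
The alternating forms $\Phi$ fix $\sigma_s$ and are transitive on each block. If $A\in Sp(V)$ preserves the polar form of $s$, then $s\circ A+s$ is linear, so some element of $RA$ fixes $\sigma_s$. Thus $\mathcal A_m$ is vertex-transitive.

If $\Phi=\Tr\Psi$ for a symmetric $\F_4$-bilinear form $\Psi$, then $h_\Phi=0$. These forms are transitive on $X_f$. Indeed, the alternating $\Psi$ give all translations that annihilate $\F_4f$, and $(\Phi f+d_\Phi)\cdot\omega f=\Tr\Psi(f,f)$ can be $1$. The transvection $f_1\mapsto f_1+tf_2$ changes $c$ by $\Tr(tf_2^2f_3)$, which is quadratic and $\omega$-invariant. So for each $A\in SL(3,q)$ some element of $RA$ fixes $\tau_c$, and $\mathcal B_m$ is vertex-transitive.

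Let $H$ be the stabilizer in $P$ of one of the two graphs. It is irreducible on $U$ and on $V$. If $\mathcal A_m=\Delta_Q$, then $Q|_U$ is an $H$-invariant linear function, hence zero. So $Q$ is an image of $Q_0$ under $R$, and $s$ is affine on $V\setminus\{0\}$, which is false.

If $\mathcal B_m=\Delta_F$, then $N=H\cap R\cap C_G(F)$ is a nontrivial normal subgroup of $H$. Hence $U=C_W(N)$, and $U$ is an $F$-subspace. The group $R$ is transitive on the Lagrangian complements of $U$, so some $R$-conjugate of $F$ preserves $V$. By \eqref{eq:shift}, $c$ then agrees with a function of degree at most $2$ on $V\setminus\{0\}$. This is false, since $c$ has degree $3<m$.
\end{proof}

\section{Boolean functions that are invariant modulo quadratics}\label{sec:boolean}

Let $\RM$ be the space of Boolean functions of degree at most $2$, and let $\delta$ be the indicator function of $0$. A function on $\F_q^n$ is a polynomial with exponents at most $q-1$. The \emph{weight} of a monomial is the total number of nonzero binary digits in its exponents. A Boolean function lies in $\RM$ if and only if all its monomials have weight at most $2$. The monomial argument in Step 3 below is of a kind familiar from low-degree testing \cite{KR}.

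\begin{lem}\label{lem:quad}
Let $K\le GL(V)$ be as in Result~\ref{res:hering}, and suppose that $c\circ A+c\in\RM$ for all $A\in K$. Then either $c\in\RM+\langle\delta\rangle$, or $K^{(\infty)}=SL(3,q)$ and $c\in\Tr(f_1f_2f_3)+\RM+\langle\delta\rangle$ in suitable coordinates.
\end{lem}
\begin{proof}
Replacing $c$ by the sum of its images under a subgroup of odd order changes it by an element of $\RM$. So we may assume that $c$ is invariant under any one such subgroup.

\textbf{Step 1:} $K\le\Gamma L(1,2^m)$. Let $c$ be invariant under $C=K\cap GL(1,2^m)$. Since $|C|\ge(2^m-1)/m>2^{\lfloor m/2\rfloor}+1$, no monomial of weight $1$ or $2$ is $C$-invariant. The function $c\circ A+c$ is $C$-invariant and vanishes at $0$, so it is zero. Thus $c$ is constant on $V\setminus\{0\}$. This also settles $SL(m,2)$, which contains $GL(1,2^m)$.

\textbf{Step 2:} $SL(2,q)$ on $\F_q^2$, for any $q\ge4$. Let $c$ be invariant under the diagonal subgroup. After adding $\delta$ if necessary, $c$ is a combination of $1$, $x^{q-1}$, $y^{q-1}$ and the $(xy)^j$ with $0<j<q-1$. The substitution $x\mapsto x+y$ preserves degrees modulo $q-1$, so each $j$ can be treated separately.

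It changes $(xy)^j$ by $\sum x^{j-i}y^{j+i}$, where $i$ runs over the nonempty sums of digits of $j$. The term $i=j$ shows that $j$ has at most two digits. If $j=2^r+2^s$, the other two terms force $s\equiv r+1$ and $r\equiv s+1\pmod b$, so $j=3=q-1$, a contradiction. Hence $(xy)^j$ has weight $2$. The substitution changes $x^{q-1}$ by monomials of weight $b$, so $x^{q-1}$ occurs only if its weight is $2$; likewise for $y^{q-1}$. Thus $c\in\RM+\langle\delta\rangle$. This also settles $Sp(n,q)$, which contains $SL(2,q^{n/2})$.

\textbf{Step 3:} $S=SL(n,q)$ with $q\ge4$, or $S=G_2(q)$. By (H1) and Step 2, the restriction of $c$ to each $2$-dimensional $\F_q$-subspace $Z$ lies in $\RM+\langle\delta\rangle$. The coefficient of $\delta$ is the sum of the values of $c$ on $Z$. If $q\ge8$, it is also their sum on any $1$-dimensional subspace of $Z$. These sums are $S$-invariant. Now $S$ is transitive on $1$-spaces, and $SL(n,q)$ on $2$-spaces. So, after adding $\delta$ if necessary, $c$ has degree at most $2$ on every $Z$.

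The $\F_q$-valued functions with this property form a space closed under scaling a coordinate and setting a coordinate to zero. Hence it is spanned by monomials. Take one of weight $w\ge3$ and substitute $f_i=\lambda_ix+\mu_iy$. By Lucas' theorem we get one term $x^Iy^J$ for each division of the $w$ digits into two sets, with sums $I$ and $J$. The coefficients are distinct monomials in the $\lambda_i,\mu_i$, so each term has weight at most $2$. Hence every proper nonempty set of digits sums to a power of $2$ modulo $q-1$. It follows that all digits are equal and $w=3$. The monomial is therefore $(f_if_jf_k)^{2^e}$.

So $c\equiv\Tr C\pmod\RM$ for a cubic form $C$. The class of $C$ modulo the monomials $f_i^2f_j$ is an $S$-invariant alternating trilinear form. For $SL(n,q)$ it is zero, unless $n=3$ and it is a multiple of the determinant. The group $G_2(q)$ contains $SL(3,q)$ acting on $V=E\oplus E^*$, whose invariant forms are $\lambda\det_E+\mu\det_{E^*}$. The contractions of a nonzero such form with nonzero vectors do not all have the same rank. Hence it is not invariant under the transitive group $G_2(q)$.
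\end{proof}

\section{Graphs whose group fixes a Lagrangian}\label{sec:parabolic}

\begin{prop}\label{prop:parabolic}
Let $m\ge5$ and $m\ne6,12$. If a graph $\Gamma$ in the switching class of $\T^-_m$ is fixed by a transitive subgroup $H$ of $P$, then $\Gamma$ is classical or isomorphic to $\mathcal A_m$ or $\mathcal B_m$.
\end{prop}

The proof occupies this section. Write $\Gamma=\Gamma_\sigma$, and let $H$ act on $\sigma$ by the character $\chi$. The image $K$ of $H$ in $GL(V)$ is transitive on $V\setminus\{0\}$. Let $S$ and $q$ be as in Result~\ref{res:hering}, with $q=2^m$ if $K\le\Gamma L(1,2^m)$.

\subsection{Fourier coefficients}
For $f\ne0$ put
\[\hat\sigma(f,g)=2^{1-m}\sum_{u\cdot f=1}\sigma(u,f)(-1)^{u\cdot g},\qquad D_f=\{g\in V:\hat\sigma(f,g)\ne0\}.\]
Note that $\hat\sigma(f,g+f)=-\hat\sigma(f,g)$, and that $AD_f=D_{Af}$ for $A\in K$.

\begin{lem}\label{lem:fourier}
\begin{enumerate}[(i)]
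\item $D_f/\langle f\rangle$ is a single orbit of $K_f$. It has size $4^j$ for some $j\ge0$, and $|\hat\sigma(f,g)|=2^{-j}$ for $g\in D_f$.
\item If $\Phi\in H\cap R$ and $g\in D_f$, then $\chi(\Phi)=(-1)^{\eta_\Phi(f,g)}$.
\item Let $f,g,h$ be nonzero with $f+g+h=0$. The numbers $\hat\sigma(f,g)$, $\hat\sigma(g,h)$, $\hat\sigma(h,f)$ have sum zero if $\Gamma$ is of the first kind, and are equal if it is of the second kind.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H_f$ is transitive on $X_f$, so the functions on $X_f$ on which it acts by $\chi$ form a $1$-dimensional space. It permutes the functions $(-1)^{u\cdot g}$ up to sign, according to the action of $K_f$ on $V/\langle f\rangle$. The projection of $\sigma|_{X_f}$ to the span of one orbit is therefore a multiple of $\sigma|_{X_f}$. So only one orbit occurs, and $|\hat\sigma|$ is constant on it. This constant is a dyadic rational, and Parseval's identity gives (i).

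Part (ii) follows from \eqref{eq:action}. For (iii), we have $(M\sigma)(u,g)=2^{m-1}\sum_{f\neq0}(-1)^{u\cdot f}\hat\sigma(f,g)$. Hence $M\sigma=\lambda\sigma$ gives
\[\lambda\hat\sigma(g,h)=-2^{m-1}\bigl(\hat\sigma(f,g)+\hat\sigma(h,f)\bigr).\]
Put $\lambda=2^{m-1}$ or $\lambda=-2^m$, and permute $f,g,h$ cyclically.
\end{proof}

We also need to \emph{localize} at $E=\F_qf$. Restricting maps and forms to $E$ sends the stabilizer of $E$ in $H$ onto a subgroup $H'$ of the group $P'=R'\rtimes GL(E)$ built from $E$ in place of $V$. The map $(u,g)\mapsto(u|_E,g)$, for $0\neq g\in E$, is compatible with the signed actions. So $H'$ is transitive on the corresponding vertex set $X'$, and its image $K'$ in $GL(E)$ lies in $\Gamma L(1,q)$.

By Lemma~\ref{lem:fourier}(i), either $D_f=\{0,f\}$, or $D_f\subseteq E\setminus\{0,f\}$, or $D_f\cap E=\emptyset$. We treat these cases in turn. In the first two we extend a function on $V\setminus\{0\}$ by the value $0$ at the origin. Replacing $\sigma$ by $-\sigma$ if necessary, we assume that its values sum to $0$ in $\F_2$. All functions of degree less than $m$ have this property and $\delta$ does not, so no term $\delta$ will appear.

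\subsection{The case $D_f=\{0,f\}$}
Here $\sigma=\sigma_s$ for some $s$. By \eqref{eq:shift}, $s\circ A+s$ is linear for all $A\in K$. So $s(f)+s(g)+s(f+g)$ is a $K$-invariant function of $(f,g)$.

Apply Lemma~\ref{lem:quad}. In the cubic case this function is constant on $\F_q$-independent pairs. The third derivative $\Tr\det(f,g,h)$ of $s$ is the sum of its values at $(f,g)$, $(f,h)$ and $(f,g+h)$. It would thus be constant on bases, which is absurd. So $s$ is quadratic. Its polar form is $K$-invariant, hence zero or nondegenerate. Thus $\Gamma$ is classical or isomorphic to $\mathcal A_m$.

\subsection{The case $D_f\subseteq E\setminus\{0,f\}$}
Now $\sigma$ descends to a sign vector on $X'$ with the same sets $D_f$, and Lemma~\ref{lem:fourier}(i),(ii) hold for $H'$. We identify $E$ with $\F_q$ and first show that $j=0$.

Suppose that $j\ge1$. The group $K'_f$ is cyclic of order dividing $b$, so $4\mid b$. The index of $C=K'\cap\F_q^*$ in $\F_q^*$ is odd and divides $b$. Hence $|C|\ge4(q-1)/b>2^{2b/3+1}$. Any three residues modulo $b$ lie in an interval of length $2b/3$. It follows that the characters $t\mapsto t^{2^r+2^s}$ of $C$, for $0\le r,s<b$, are nontrivial, and that only $r=s=0$ gives $t\mapsto t^2$.

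Let $\Phi(x,y)=\sum\phi_{rs}x^{2^r}y^{2^s}$ belong to $H'\cap R'$, and let $g\in D_f$. By Lemma~\ref{lem:fourier}(ii), $\eta_\Phi(tf,tg)$ does not depend on $t\in C$. Independence of characters gives $\eta_\Phi(f,g)=0$ and $\phi_{00}(f^2+fg+g^2)=0$. As $|D_f|>2$, we get $\phi_{00}=0$. Since $\phi_{rr}=\phi_{00}^{2^r}$, the form $\Phi$ is alternating, and $\Phi(f,g)=0$ for all $g\in D_f$.

Thus the translations of the block $X'_f$ induced by $H'\cap R'$ annihilate $D_f$. The set $D_f/\langle f\rangle$ has at least four nonzero elements. So the orbits of these translations form an affine space of dimension $i\ge3$, on which the cyclic group $K'_f$ is transitive. But $AGL(i,2)$ has no element of order $2^i$ for $i\ge3$. Hence $j=0$.

Each point $f$ of $PG(m-1,2)$ now selects one line $\{f\}\cup D_f$. If $\Gamma$ were of the first kind, Lemma~\ref{lem:fourier}(iii) would show that each line is selected by $0$ or $2$ points. This is impossible, as the number of points is odd. So $\Gamma$ is of the second kind, and the selected lines form a $K$-invariant spread.

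The cosets of the corresponding $2$-dimensional subspaces form a design as in Result~\ref{res:kantor}, with $2$-transitive group $V\rtimes K$. The $2$-group $V$ centralizes a nontrivial translation of this affine space. Being self-centralizing and minimal normal, $V$ is the translation group. So the spread comes from an $\F_4$-structure on $V$, normalized by $K$. By Lemma~\ref{lem:fourier}(iii), $\sigma=\tau_c$ with $c$ invariant under $\omega$.

By \eqref{eq:shift}, $c\circ A+c\in\RM$ for all $A\in K$. Apply Lemma~\ref{lem:quad}. If $c$ is quadratic, then $\Gamma$ is classical. Otherwise $S=SL(3,q)$ centralizes $\omega$, so $\omega\in\F_q$. Then $c+\Tr(f_1f_2f_3)$ is an $\omega$-invariant quadratic form, and $\Gamma\cong\mathcal B_m$.

\subsection{The case $D_f\cap E=\emptyset$}
The orbits of $S_f$ on $D_f/\langle f\rangle$ have equal size, a power of $2$. By (H2), $S$ is $Sp(n,q)$ or $G_2(q)$, and
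\[D_f=\{g:B(f,g)\in\Lambda\}\]
for a set $\Lambda\subseteq\F_q^*$ independent of $f$. For $g\in D_f$ the three numbers in Lemma~\ref{lem:fourier}(iii) are all $\pm2^{-j}$. So $\Gamma$ is of the second kind.

We claim that $q\le4$. Suppose that $q\ge8$. Since $D_f+E=D_f$, Lemma~\ref{lem:fourier}(ii) gives $\Phi(f,w)=\Phi(w,w)$ for $\Phi\in H\cap R$ and $w\in E$. This holds for every nonzero $f\in E$, so $\Phi$ vanishes on $E\times E$. Thus $H'$ is a quotient of the stabilizer of $E$ in $K$, and $S_f$ maps into the abelian group $R'$.

This image is trivial if $S_f$ is perfect. Otherwise $S=SL(2,q)$ and $b=m/2\ge4$. An element of $S$ acting on $E$ as the scalar $t$ has eigenvalues $t^{2^l}$ on $S_f$ and $t^{-2^r-2^s}$ on $R'$. No multiple of $2^b-1$ is a sum of three powers of $2$, so again the image is trivial. Hence $K_f/S_f$, a section of $\Gamma L(1,q)$, is transitive on the block $X'_f$ of size $q/2$. So $2^{b-1}$ divides $b$, a contradiction.

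Thus $S=Sp(n,q)$ with $q\in\{2,4\}$ and $m\ge8$. As $|\Lambda|q^{n-1}/2=4^j$, we have $|\Lambda|=q/2$. After scaling $B$, we have $D_f=\{g:\beta(f,g)=1\}$ with $\beta=\Tr B$.

Let $\Phi\in H\cap R$. As above, $\Phi(f,w)=\Phi(w,w)$ whenever $f\ne0$ and $\beta(f,w)=0$. By linearity in $f$, both sides vanish, so $\Phi\in\{0,\beta\}$. If $\beta\in H$, then $\chi(\beta)=-1$. Hence $L=H^{(\infty)}$, which lies in $\ker\chi$, maps isomorphically onto $S$. We identify $U$ with $V$ as an $L$-module by means of $\beta$.

\begin{lem}\label{lem:split}
The submodule $U$ has an $L$-invariant complement in $W$.
\end{lem}
\begin{proof}
For a hyperbolic $\F_q$-plane $Z\le V$, choose $t_Z\in Sp(Z)\le L$ of order $q+1$, and put $W_Z=[W,t_Z]$. This is an extension of $Z$ by $Z$. The perfect group $Sp(Z^\perp)$ acts trivially on both factors, so it centralizes $W_Z$. An orthogonal decomposition $V=Z_1\perp\dots\perp Z_{n/2}$ gives $W=\bigoplus W_{Z_i}$. The group $Sp(Z_1)$ centralizes $W_{Z_i}$ for $i>1$, and it normalizes $W_{Z_1}=\bigcap_{i>1}C_W(t_{Z_i})$. So $[W,Sp(Z)]\le W_Z$ for every $Z$.

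Let $t\in L$ be a transvection with centre $\F_qf$. Then $[W,t]\le W_Z$ for all $Z$ containing $f$. So $[W,t]$ maps onto $\F_qf\le V$ and meets $U$ inside $\F_qf$. The group $L_f$ centralizes $t$ and is perfect by (H3), so it centralizes $[W,t]$. Hence $f$ has an $L_f$-fixed preimage in $W$. This gives an $L$-equivariant section $\theta:V\to W$ with $\theta(0)=0$.

If $f,g$ are $\F_q$-independent, then $\theta(f)+\theta(g)+\theta(f+g)\in U$ is fixed by the stabilizer of $\{f,g,f+g\}$. That stabilizer fixes no nonzero vector, so the sum is zero. For dependent $f,g$, additivity follows by adding a third vector outside $\F_qf$. So $\theta(V)$ is the required complement.
\end{proof}

Hence $W=V\otimes_{\F_q}\F_q^2$, with the form $\Tr(B\otimes\phi)$ for a nondegenerate symmetric form $\phi$ on $\F_q^2$. If $\phi$ is alternating, then $L$ preserves the quadratic form $(x,y)\mapsto\Tr B(x,y)$ and is tame, so $\Gamma$ is classical.

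Otherwise $\phi$ has an orthonormal basis, and $W=V\perp V$. A vertex is then a pair $(Q_1,Q_2)$ of $\F_q$-forms on $V$ of different types. That is, $Q_2=Q_1+B(f,\cdot)^2$ with $\Tr Q_1(f)=1$. By Witt's theorem $L$ has $q$ orbits, distinguished by the type of $Q_1$ and the value $Q_1(f)$. They have equal size, since $L$ is normal in $H$.

The invariant complement is the graph of a linear map $\Psi:V\to U$. Put $s(f)=\Psi f\cdot f$. Each element $A\Phi$ of $L$ has $d_\Phi=s\circ A+s$, so $L$ fixes $\sigma_s$, which is of the first kind. A sign vector of the second kind is orthogonal to $\sigma_s$. If it is fixed by $L$, it therefore differs from $\sigma_s$ on exactly half of the orbits. So $L$ fixes at most one graph of the second kind if $q=2$, and at most three if $q=4$.

On the other hand, $L$ centralizes that many symplectic fields of order $4$. They are generated by $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and, for $q=4$, by $\operatorname{diag}(\omega,\omega)$ and $\operatorname{diag}(\omega,\omega^2)$. Thus $\Gamma$ is classical. This proves Proposition~\ref{prop:parabolic}.\qed

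\section{Transitive subgroups of the symplectic group}\label{sec:subgroups}

\begin{prop}\label{prop:subgroups}
Let $m\ge4$, with $m\notin\{4,6,12\}$ if $\eps=-$. If $H\le Sp(2m,2)$ is transitive on $X^\eps$, then one of the following holds:
\begin{enumerate}[(1)]
\item $H^{(\infty)}$ is a group $Sp(2a,q)$ or $G_2(q)$ as in Lemma~\ref{lem:basic}(iii);
\item $\eps=+$, and $H^{(\infty)}$ is $Sz(2^{m/2})$, or $PSL(2,17)$ with $m=4$;
\item $H$ fixes a form of type $-\eps$ and contains a tame subgroup;
\item $\eps=-$ and $H$ fixes a Lagrangian;
\item $\eps=-$ and $H\le Sp(m,2)\wr C_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\F_q$ be a largest symplectic field normalized by $H$, let $ab=m$, and apply Result~\ref{res:LPS}(a). If $H$ normalizes $Sz(q)$ or $G_2(q)$ with $q\ge8$, then it contains this group by (e). If $H$ normalizes $G_2(4)$, then $\eps=+$ and $65$ divides $|H|$. So $H$ contains $G_2(4)$ or lies in $SU(3,4).4$, which fixes an elliptic form. A proper transitive subgroup of $PSL(2,17)$ would normalize a subgroup of order $17$, and hence a symplectic field of order $16$, contrary to the choice of $q$.

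We may therefore assume that $H$ fixes a form of type $-\eps$. Then $q\le4$ by Lemma~\ref{lem:basic}(ii), and $X$ is the set of nonsingular vectors of this form. The groups $\Omega^{-\eps}(2a,q)$ and $SU(a,q)$ are tame. By Result~\ref{res:LPS}(b),(c), either (3) or (4) holds, or $\eps=-$ and we are in one of the following cases.

\textbf{Case 1:} $H$ fixes a pair $\{U,V\}$ of complementary totally singular Lagrangians. The stabilizer $K$ of $V$ is transitive on $X$ or has two orbits of equal size. As $2^m-1$ is odd, $K$ is transitive on $V\setminus\{0\}$. Also $|K|\ge|X|/2>|\Gamma L(1,2^m)|$. So $K^{(\infty)}$ is a group $S$ from Result~\ref{res:hering}, over a field $\F_{q'}$. This field acts on $V$, and by transposition on $U$, as a symplectic field normalized by $H$. Hence $q'\le4$, and $S$ is $SL(n,q')$ or $Sp(n,q')$. It has $q'/2$ orbits on $X$, so it is tame.

\textbf{Case 2:} $H$ normalizes $Sp(2,q)\otimes Sp(a,q)$. This includes the normalizer of $Sp(a,q)$ in $\Gamma U(a,q)$. Here $m\ge8$, and $X$ consists of the pairs $x,y\in\F_q^a$ with $\Tr B(x,y)=1$. So $H$ is transitive on the hyperbolic lines of $PG(a-1,q)$. The incidence matrix $N$ of points and hyperbolic lines satisfies $NN^{\mathsf T}=q^{a-2}I+A$, where $A$ has least eigenvalue $-q^{a/2-1}$. So $N$ has full rank, and $H$ is transitive on points by Block's lemma.

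After adjoining scalars we can apply Result~\ref{res:hering}. The group does not lie in $\Gamma L(1,2^m)$, since the number of hyperbolic lines is divisible by $q^{a-2}>m$. So we obtain $S=Sp(n,q')$ or $G_2(q')$. This simple group is not a section of $Sp(2,q)$, so $1\otimes S$ is a normal subgroup of $H$. Again $\F_{q'}$ is a symplectic field normalized by $H$. Hence $q'\le4$ and $1\otimes S$ is tame.

\textbf{Case 3:} $H$ normalizes one of the spin groups $L$. Each has index $q/2$ in its normalizer, so $L$ is tame if $L\le H$. Assume that $L\not\le H$.

If $L=\Omega^-(8,2)$, then $17$ divides $|H|$, so $H\le SL(2,16).4$. This group has order $|X|/2$, a contradiction.

If $L=Sp(6,4)$, the stabilizer in $L$ of a nonsingular point is $G_2(4)$, so Result~\ref{res:LPS}(d) applies. By triality, the four subgroups listed there act on the spin module as subgroups of the stabilizer of a pair of totally singular $4$-spaces, of $\Gamma U(4,4)$, of the stabilizer of a totally singular $4$-space, and of the normalizer of $Sp(2,4)\otimes Sp(4,4)$. All of these have been treated.

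If $L=Sp(8,q)$, the stabilizer in $L$ of a nonsingular point is an irreducible subgroup $Sp(6,q)$ of $\Omega^+(8,q)$. So $H$ is transitive on the hyperbolic forms of the natural module of $L$. As $PSL(2,17)$ is too small, Result~\ref{res:LPS}(a) shows that $H$ normalizes $\Omega^-(8,q)$ or $Sp(4,q^2)$. The centralizer of $\Omega^-(8,q)$ in $\End(W)$ is a symplectic field of order $q^2$, contrary to the choice of $q$. The normalizer of $Sp(4,q^2)$ acts on $W$ as on the Hermitian $4\times4$ matrices over $\F_{q^2}$, preserving rank. The set $X$ contains matrices of rank $2$, but there are fewer than $2q^{12}<|X|$ of these. So $H$ is not transitive, a contradiction.
\end{proof}

\begin{prop}\label{prop:wreath}
Let $m\ge8$ be even, and let $H\le Sp(m,2)\wr C_2$ be transitive on $X^-$. Then $H$ fixes a Lagrangian, or every graph fixed by $H$ is classical.
\end{prop}
\begin{proof}
Write $W=W_1\perp W_2$. A vertex is a pair of forms of different types on $W_1$ and $W_2$, so $X$ falls into two halves. The stabilizer of $W_1$ in $H$ is transitive on each half. Its projection to $Sp(W_i)$ is therefore transitive on the forms of each type. Apply Proposition~\ref{prop:subgroups} to this projection, with $\eps=+$. The groups in (2) have order not divisible by $2^{m/2}-1$, and those in (3) fix an elliptic form. So (1) holds, and $L=H^{(\infty)}$ is a subdirect product of two copies of a simple group $S=Sp(2a,q)$ or $G_2(q)$.

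Suppose that $L\cong S$ and that $W_1\cong W_2$ as $L$-modules. The invariant forms on $W_1$ are the $\Tr(\lambda B)$, and squaring permutes $\F_q$. So exactly one $L$-isomorphism $W_1\to W_2$ is an isometry. Its graph is a Lagrangian fixed by $H$.

Otherwise $L=S\times S$, or $L=Sp(4,q)$ and the two modules differ by a graph automorphism. In both cases the halves are the orbits of $L$. In the second case this is the factorization $Sp(4,q)=O^-(4,q)\,(Sp(2,q)\wr C_2)$ of \cite{LPS}.

Moreover, some $g\in L$ fixes a vertex and has $\rank_{\F_q}(g-1)$ odd. In the first case use Lemma~\ref{lem:basic}(iii) in one factor. In the second, take a transvection of $W_1$. It fixes an elliptic form on $W_1$, and acts on $W_2$ as a short root element, which has rank $2$ and fixes a hyperbolic form.

If $b$ is odd, then $L$ fixes no graph, by Lemma~\ref{lem:parity}. If $b$ is even, then $L$ centralizes the symplectic fields generated by $(\omega,\omega)$ and $(\omega,\omega^2)$. These give two classical graphs, and by Lemma~\ref{lem:count} there are no others.
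\end{proof}

\section{Affine type two-graphs and their graphs}\label{sec:affine}

Here $X=W=\F_2^{2m}$ and $G=N\rtimes Sp(W)$, where $N$ is the translation group. For each $Q\in X^+\cup X^-$, the class contains the affine polar graph in which distinct $p,p'$ are adjacent when $Q(p+p')=0$.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For the lower bound we switch by bent functions of Maiorana--McFarland type. Let $r=\lfloor(m-1)/2\rfloor$, $V=\F_2^r\times\F_2^r$ and $W=V^*\oplus V\oplus W_0$. Write $p=(u,x,w)$ and $Q(p)=u\cdot x+Q_0(w)$, where $Q_0$ has the required type. Let $C$ be a sum of squarefree cubic monomials on $\F_2^r$, and put $\phi(y,z)=y\cdot z+C(y)$. Define $\Gamma_C$ by
\[p\sim p'\iff Q(p+p')+\phi(x)+\phi(x')=0.\]
This is a switch of the affine polar graph. In a row sum of its $\pm1$ matrix, summing over $u'$ leaves only the terms with $x'=x$. So the valency is unchanged.

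The translations of $u$ and $w$ are automorphisms. Suppose that $x\mapsto Ax+t$ is an affine bijection that changes $\phi$ by $d\cdot x$ plus a constant. Let $D$ be the diagonal matrix with diagonal $d$. Then $(u,x,w)\mapsto(A^{-\mathsf T}(u+Dx),Ax+t,w)$ is an automorphism of $\Gamma_C$.

The translations of $z$ are such bijections. For $t\in\F_2^r$, write $C(y+t)+C(y)=y\cdot Jy+C(t)$ with a matrix $J$. Then $(y,z)\mapsto(y+t,z+Jy)$ is another. Hence $\Gamma_C$ is vertex-transitive. The $2^{\binom r3}$ graphs $\Gamma_C$ are distinct, and each isomorphism type accounts for at most $|G|=2^{O(m^2)}$ of them. This gives the lower bound.

For the upper bound, let $\Gamma$ be vertex-transitive. A Sylow $2$-subgroup of $\Aut(\Gamma)$ is transitive. Choose elements of it one at a time, each enlarging the orbit of $0$ under the group generated so far. This orbit at least doubles at each step, so $2m$ elements generate a transitive group $H$. Up to conjugacy they lie in a fixed Sylow $2$-subgroup of $G$, of order $2^{m^2+2m}$. By Lemma~\ref{lem:count}, $H$ fixes at most $2^{2m}$ graphs. So $\log_2N(m)\le2m(m^2+2m)+2m$.
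\end{proof}

\begin{prop}\label{prop:affprim}
A vertex-primitive graph in the affine switching class is an affine polar graph.
\end{prop}
\begin{proof}
Let $H$ be its automorphism group. If $H\cap N\ne1$, then $N\le H$ by primitivity. By Lemma~\ref{lem:count} the graph is obtained from an affine polar graph by switching with respect to a hyperplane or the empty set. This only adds a linear function to $Q$.

Suppose that $H\cap N=1$, so that $H$ embeds in $Sp(2m,2)$. A regular abelian normal subgroup of $H$ would centralize a nontrivial element of $N$, and so contain it. Hence, by the O'Nan--Scott theorem, the socle of $H$ is $T^k$, where $T$ is nonabelian simple with a subgroup of index $2^a$ and $ak=2m$. By Guralnick \cite[Theorem 1]{Guralnick}, $a\ge3$ and $T$ is $A_{2^a}$, or $PSL(2,2^a-1)$ with $2^a-1$ prime. So $|T|$ has a prime divisor $p>2^{a-1}$.

Let $e$ be the least positive integer with $2^e\equiv\pm1\pmod p$. Then $e\ge a-1$, so $2e>a$. The $p$-rank of $Sp(2m,2)$ is $\lfloor m/e\rfloor<k$, whereas $T^k$ has $p$-rank at least $k$. This is a contradiction.
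\end{proof}

\section{Proofs of the classification theorems}\label{sec:proofs}

\begin{lem}\label{lem:m3}
The vertex-transitive graphs in the class of $\T^-_3$ are isomorphic to $NO^+_6(2)$. Those in the class of $\T^+_3$ are isomorphic to $NO^-_6(2)$ or to the complement of the $U_3(3)$-graph.
\end{lem}
\begin{proof}
There is no $srg(28,9,0,4)$. An $srg(28,15,6,10)$ is $NO_6^+(2)$ or the complement of a Chang graph, and the Chang graphs are not vertex-transitive \cite{BVM}. This settles $\T^-_3$.

The maximal subgroups of $Sp(6,2)$ that are transitive on $X^+$ are $O^-(6,2)$, $G_2(2)$ and $SL(2,8).3$. None of them is reducible. From their maximal subgroups \cite{Atlas}, a transitive group $H$ either contains one of the transitive simple groups $\Omega^-(6,2)$, $G_2(2)'$, $SL(2,8)$, or lies in $\Gamma U(3,2)=E\rtimes GL(2,3)$, where $E=3^{1+2}$. The first two simple groups fix only the two stated graphs, and the third fixes none.

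In the remaining case, $E$ has four orbits, on which $GL(2,3)$ induces $S_4$. The image of $H$ in $GL(2,3)$ is transitive on them, so it is irreducible on $E/Z(E)$ and contains $-1$. If $E\not\le H$, then $H\cap E\le Z(E)$. Then $H$ has a central involution and is reducible on $W$, which is impossible. So $E\le H$.

A graph fixed by $H$ is therefore $NO^-_6(2)$, or is obtained from it by switching with respect to two $E$-orbits. The three graphs obtained in this way are equivalent under $\Gamma U(3,2)$. One of them is the complement of the $U_3(3)$-graph, since the subgroup $E\rtimes C_8$ of $G_2(2)'$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graphs in Table~\ref{tab:main} exist by Section~\ref{sec:graphs}. Conversely, let $\Gamma$ be vertex-transitive, and put $H=\Aut(\Gamma)$. The linear type is settled in \cite[Section 6]{BNS}.

In the unitary, Ree and sporadic types the socle of $G$ is $2$-transitive, so $H$ does not contain it. By Result~\ref{res:LPS}(f), $H\le S_7$ or $H\le M_{22}$. As $|H|$ is divisible by $126$ or $176$ respectively, $H$ contains the transitive simple group $A_7$ or $M_{22}$. By Lemma~\ref{lem:count}, $\Gamma$ is the Goethals graph or the $M_{22}$-graph.

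In the symplectic type we may assume $m\ge4$, by Lemma~\ref{lem:m3}. Apply Proposition~\ref{prop:subgroups}. In cases (1) and (3), $\Gamma$ is classical by Lemma~\ref{lem:basic}. In case (2), $H^{(\infty)}$ is simple and transitive, so $\Gamma$ is $\mathcal S_q$ or the $PSL(2,17)$-graph. Cases (4) and (5) are covered by Propositions~\ref{prop:parabolic} and~\ref{prop:wreath}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
The listed graphs are vertex-primitive. For the converse, the affine type is Proposition~\ref{prop:affprim}. The graphs of linear type with $q>9$ have two blocks of imprimitivity \cite{BNS}. The Goethals graph is not vertex-primitive, as $S_7$ has no maximal subgroup of index $126$. By Theorem~\ref{thm:main}, only $\T^-_m$ with $m\ge4$ remains.

Let $H=\Aut(\Gamma)$ be primitive, and apply Result~\ref{res:LPS}(a) with a largest symplectic field $\F_q$ normalized by $H$. The groups $P$ and $Sp(m,2)\wr C_2$ are imprimitive. If $b$ is even, or $H$ fixes a hyperbolic form, or $H\le S_{10}$, then $H$ fixes a classical graph or $J(10,3,1)$. By Lemma~\ref{lem:count} that graph is $\Gamma$. Otherwise $b$ is odd, and by Result~\ref{res:LPS}(e) the group $H$ contains $Sp(2a,q)$ or $G_2(q)$. This contradicts Lemma~\ref{lem:basic}(iii).
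\end{proof}

\begin{thebibliography}{99}
\bibitem{BNS} R.~F. Bailey, G.~P. Nagy and V. Smaldore, Vertex-transitive strongly regular graphs in the switching class of doubly transitive two-graphs, arXiv:2608.30330, 2026.
\bibitem{BVM} A.~E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.
\bibitem{Cameron} P.~J. Cameron, Cohomological aspects of two-graphs, \emph{Math. Z.} 157 (1977), 101--119.
\bibitem{CK} P.~J. Cameron and W.~M. Kantor, $2$-transitive and antiflag transitive collineation groups of finite projective spaces, \emph{J. Algebra} 60 (1979), 384--422.
\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{FJMPW} M. Fickus, J. Jasper, D.~G. Mixon, J.~D. Peterson and C.~E. Watson, Equiangular tight frames with centroidal symmetry, arXiv:1509.04059.
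\bibitem{GGP} M. Giudici, S.~P. Glasby and C.~E. Praeger, Subgroups of classical groups that are transitive on subspaces, arXiv:2012.07213.
\bibitem{GS} J.-M. Goethals and J.~J. Seidel, Strongly regular graphs derived from combinatorial designs, \emph{Canad. J. Math.} 22 (1970), 597--614.
\bibitem{Guralnick} R.~M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.
\bibitem{GLWX} R.~M. Guralnick, C.~H. Li, L. Wang and B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.
\bibitem{HLS} C. Hering, M.~W. Liebeck and J. Saxl, The factorizations of the finite exceptional groups of Lie type, \emph{J. Algebra} 106 (1987), 517--527.
\bibitem{Kantor} W.~M. Kantor, Homogeneous designs and geometric lattices, \emph{J. Combin. Theory Ser. A} 38 (1985), 66--74.
\bibitem{KR} T. Kaufman and D. Ron, Testing polynomials over general fields, \emph{SIAM J. Comput.} 36 (2006), 779--802.
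\bibitem{Liebeck} M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54 (1987), 477--516.
\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.
\bibitem{LPS10} M.~W. Liebeck, C.~E. Praeger and J. Saxl, Regular subgroups of primitive permutation groups, \emph{Mem. Amer. Math. Soc.} 203 (2010), no.~952.
\bibitem{NS} G.~P. Nagy and V. Smaldore, Switching equivalence of strongly regular polar graphs, arXiv:2402.05754.
\bibitem{Taylor} D.~E. Taylor, Two-graphs and doubly transitive groups, \emph{J. Combin. Theory Ser. A} 61 (1992), 113--122.
\end{thebibliography}
\end{document}
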